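\documentclass[reqno]{amsart}

\usepackage{geometry}
\usepackage{amssymb}

\def\diag{\mathrm{diag}}
\def\End{\mathrm{End}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\SU{\mathrm{SU}}
\def\Sp{\mathrm{Sp}}
\def\SO{\mathrm{SO}}
\def\Or{\mathrm{O}}
\def\PSL{\mathrm{PSL}}
\def\PSU{\mathrm{PSU}}
\def\PSp{\mathrm{PSp}}
\def\POm{\mathrm{P}\Omega}
\def\Mat{\mathrm{Mat}}
\def\Sym{\mathrm{Sym}}
\def\Alt{\mathrm{Alt}}
\def\I{\mathrm{I}}
\def\T{\mathsf{T}}
\def\Rad{\mathcal{R}}
\def\Ex{\mathcal{X}}
\def\equad{\quad\textrm{and}\quad}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[The $(2,3)$-generation of the even-dimensional orthogonal groups]{The $(2,3)$-generation of the finite simple\\ even-dimensional orthogonal groups}
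\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The only finite simple groups whose $(2,3)$-generation has remained undecided are orthogonal groups of even dimension.
We prove that $\Omega_n^+(q)$ and $\Omega_n^-(q)$ are $(2,3)$-generated for every even $n\geq 10$ and every prime power $q$,
and that the same holds for $\SO_n^\pm(q)$ when $q$ is odd.
This completes the determination of the finite simple quotients of the modular group.
\end{abstract}

\keywords{Orthogonal group; simple group; generation; matrix polynomial}
\subjclass[2020]{20G40, 20F05, 20D06}

\maketitle

\section{Introduction}

We call a group $(2,3)$-generated when it has a generating pair whose members have orders $2$ and $3$.
Leaving aside the groups of order at most $3$, these are the quotients of the modular group $\PSL_2(\Z)$.
Liebeck and Shalev \cite{LS} proved that, outside the families $\PSp_4(2^a)$ and $\PSp_4(3^a)$,
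only finitely many finite simple classical groups fail to have this property.
Their probabilistic argument does not identify the exceptions, which have been sought by explicit constructions.
Several families of large rank were treated in \cite{TWG,TW}.
Thanks mainly to Pellegrini and Tamburini Bellani, the answer is now known for all linear, unitary and symplectic groups \cite{SL,Unit,Sp},
and for the orthogonal groups of dimension $7$ and $8$ \cite{Pe7,PT8,Vs}.

The closest predecessor of the present paper is \cite{PT}. There Pellegrini and Tamburini Bellani prove, for $q$ odd,
the $(2,3)$-generation of $\Omega_{2k+1}(q)$ with $k\geq 4$, of $\Omega_{4k}^+(q)$ with $k\geq 3$,
and of $\Omega_{4k+2}^\pm(q)$ with $k\geq 4$ and $q\equiv\pm1\pmod 4$, the two signs being the same.
In even dimension $n\geq 10$, their theorem leaves out the fields of characteristic $2$, the dimensions $10$ and $14$,
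and one of the two signs for every other pair $(n,q)$. We remove all these restrictions.

\begin{theorem}\label{main}
Let $n\geq 10$ be even, let $q$ be any prime power and let $\epsilon\in\{+,-\}$. Then:
\begin{itemize}
\item[(i)] $\Omega_n^\epsilon(q)$ and $\POm_n^\epsilon(q)$ are $(2,3)$-generated;
\item[(ii)] if $q$ is odd, $\SO_n^\epsilon(q)$ is $(2,3)$-generated.
\end{itemize}
\end{theorem}

The bound on $n$ in (i) is sharp, because $\POm_8^+(2)$ and $\POm_8^+(3)$ are not $(2,3)$-generated \cite{Vs}.
As the alternating, sporadic and exceptional groups were settled in \cite{Mi,Wo,LM}, no finite simple group is left.

\begin{corollary}\label{list}
A finite nonabelian simple group is $(2,3)$-generated if and only if it is not isomorphic to one of the following:
\begin{itemize}
\item[(i)] $\PSp_4(2^{a+1})$, $\PSp_4(3^a)$, ${}^2B_2(2^{2a+1})$, with $a\geq 1$;
\item[(ii)] $\Alt(6)$, $\Alt(7)$, $\Alt(8)$;
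\item[(iii)] $\PSL_3(4)$, $\PSU_3(3^2)$, $\PSU_3(5^2)$, $\PSU_4(3^2)$, $\PSU_5(2^2)$, $\POm_8^+(2)$, $\POm_8^+(3)$;
\item[(iv)] $\mathrm{M}_{11}$, $\mathrm{M}_{22}$, $\mathrm{M}_{23}$, $\mathrm{McL}$.
\end{itemize}
\end{corollary}

Such a description had been conjectured, and it appears as a hypothesis in the work of Vsemirnov and Nuzhin \cite{VN}
on generation by three conjugate involutions.

In \cite{PT} the quadratic form is fixed at the outset and the generators $x,y$ depend on one parameter.
We prescribe instead the characteristic polynomial of $xy$, and let it determine the form.
A monic polynomial $f$ is \emph{self-reciprocal} if $t^{\deg f}f(t^{-1})=f(t)$.
We say that $f\in\F_q[t]$, of degree $n\geq 10$, is \emph{admissible} if
\begin{itemize}
\item $f$ is a product of distinct monic irreducible self-reciprocal polynomials of even degree;
\item when $n\not\equiv 2\pmod 6$, none of these factors is $t^2+t+1$.
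\end{itemize}
The \emph{sign} of $f$ is $+$ if the number of its irreducible factors is even, and $-$ otherwise.

\begin{theorem}\label{pres}
Let $f\in\F_q[t]$ be admissible, of degree $n$ and sign $\epsilon$. There exist $x,y\in\Or_n^\epsilon(q)$, of orders $2$ and $3$,
such that $xy$ has characteristic polynomial $f$ and $H=\langle x,y\rangle$ is absolutely irreducible.
If $q$ is even, then $H\leq\Omega_n^\epsilon(q)$. If $q$ is odd, then $H\leq \SO_n^\epsilon(q)$, and
$H\leq\Omega_n^\epsilon(q)$ if and only if $f(-1)$ is a square in $\F_q$.
\end{theorem}

The proof of Theorem \ref{pres} is constructive and uses only linear algebra.
To deduce Theorem~\ref{main}, we take $f$ with an irreducible factor of large degree and apply results of Guralnick and Malle \cite{GM}.
These rest on \cite{GPPS}, hence on the classification of the finite simple groups.
We use no computer calculations beyond those underlying the quoted results.

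The strategy of forcing $xy$ to have order divisible by a primitive prime divisor was used for linear groups of small dimension, see \cite{TT,SL}.
Our description of the involution by a bilinear form on the image of $x-1$ is an instance of Wall's parametrization of isometries \cite{Wa}.
The bidiagonal border of the matrix \eqref{entries} is of the kind used to lower the degree of a matrix polynomial, see for instance \cite{DPV}.

The generators are defined in Section \ref{gen}, and their irreducibility is proved in Section \ref{irr}.
In Section \ref{generic} we identify the group they generate, except for eight groups over $\F_2$, which are the subject of Section \ref{small}.

\section{Preliminary results}\label{prel}

Throughout, $q=p^a$ with $p$ any prime. Matrices act on column vectors, and $\chi_z(t)$ is the characteristic polynomial of $z$.
A quadratic form $Q$ on a space $V$ of even dimension $n$ over $\F_q$ is nondegenerate if its polar form
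$(v,v')=Q(v+v')-Q(v)-Q(v')$ is. Its sign $\epsilon$ is $+$ or $-$ according as its Witt index is $\frac n2$ or $\frac n2-1$,
and signs multiply in orthogonal sums.
For $q$ odd, $\Omega_n^\epsilon(q)$ is the kernel of the spinor norm on $\SO_n^\epsilon(q)$ and has index $2$ in this group;
the reflection with center $\langle v\rangle$ has spinor norm $Q(v)(\F_q^*)^2$.
For $q$ even, $\Omega_n^\epsilon(q)$ is the subgroup of index $2$ in $\Or_n^\epsilon(q)$ formed by the elements $z$ such that $z-1$ has even rank.
We refer to \cite[Chapter 11]{T} for these facts.
In both cases, every element of odd order of $\Or_n^\epsilon(q)$ lies in $\Omega_n^\epsilon(q)$.

\begin{lemma}\label{sign}
Let $z$ be an isometry of a nondegenerate quadratic space $(V,Q)$, and suppose that $\chi_z$ is admissible, with irreducible factors
$f_1,\ldots,f_\nu$. Set $V_i=\ker f_i(z)$. Then $V=V_1\perp\cdots\perp V_\nu$, every $z$-invariant subspace is a sum of some of the $V_i$,
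and $Q$ has the same sign as $\chi_z$.
\end{lemma}

\begin{proof}
The $V_i$ are pairwise nonisomorphic irreducible $\langle z\rangle$-modules with sum $V$, which gives the claim on invariant subspaces.
The adjoint of $f_i(z)$ is $f_i(z^{-1})=z^{-\deg f_i}f_i(z)$. So $V_i$ is orthogonal to the image of $f_i(z)$, which is $\sum_{l\neq i}V_l$.
Finally, a nondegenerate quadratic space of even dimension with an irreducible isometry has sign $-$ (see \cite{Hu}), and this applies to each $V_i$.
\end{proof}

Write $\mu_\xi(t)$ for the minimal polynomial over $\F_q$ of an algebraic element $\xi$.
If $\xi\neq\pm1$ and $\xi^{q^m+1}=1$, then $\xi^{-1}$ is a conjugate of $\xi$, so $\mu_\xi$ is self-reciprocal of even degree.

\begin{lemma}\label{square}
Let $q$ be odd, and let $\xi$ have degree $2m$ over $\F_q$ with $\xi^{q^m+1}=1$. Then $\mu_\xi(-1)$ is a square in $\F_q$ if and only if $\xi^{(q^m+1)/2}=1$.
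\end{lemma}

\begin{proof}
We have $\mu_\xi(-1)=(1+\xi)^{(q^{2m}-1)/(q-1)}$ and $(1+\xi)^{q^m-1}=\frac{1+\xi^{-1}}{1+\xi}=\xi^{-1}$.
Therefore $\mu_\xi(-1)^{(q-1)/2}=\xi^{-(q^m+1)/2}$.
\end{proof}

For $e>2$, let $\Phi_e^*(q)$ be the largest divisor of $q^e-1$ coprime to $q^i-1$ for all $1\leq i<e$.
Its prime divisors are the primes modulo which $q$ has order $e$. Hence they are congruent to $1$ modulo $e$, and so is $\Phi_e^*(q)$.
The next fact goes back to Zsigmondy and Hering.

\begin{lemma}[{\cite[Lemma 2.1]{GM}}]\label{zsig}
Let $e\geq 8$. Then $\Phi_e^*(q)>1$. Moreover, $\Phi_e^*(q)>2e+1$ unless $q=2$ and $e\in\{8,10,12,18,20\}$.
\end{lemma}

A subgroup of $\GL(V)$ \emph{preserves an extension field structure} if it normalizes a field $L$ with $\F_q\subsetneq L\subseteq\End(V)$.
We state the following theorem only for $n\geq 10$; the further examples listed in \cite{GM} have dimension at most $9$.

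\begin{theorem}[{\cite[Theorem 2.2]{GM}}]\label{GM}
Let $V=\F_q^n$ with $n\geq 10$, and let $\frac n2<e\leq n$ be such that $\Phi_e^*(q)>2e+1$.
If an irreducible subgroup $H$ of $\GL(V)$ contains an element of order $\Phi_e^*(q)$, then one of the following holds:
\begin{itemize}
\item[(i)] $H$ contains $\SL(V)$, or a group $\SU(V)$, $\Sp(V)$ or $\Omega^\pm(V)$;
\item[(ii)] $H$ preserves an extension field structure;
\item[(iii)] $H$ normalizes a conjugate of $\GL_n(p^b)$, for some proper divisor $b$ of $a$.
\end{itemize}
\end{theorem}

For $q=2$ we also need some known information on eight particular groups.

\begin{proposition}\label{two}
Let $M$ be a maximal subgroup of $\Omega_n^\epsilon(2)$.
\begin{itemize}
\item[(i)] If $(n,\epsilon)=(10,+)$, then $M$ is reducible.
\item[(ii)] Let $\epsilon=+$ and $n\in\{12,16\}$. Suppose that $M$ contains an element which fixes both summands of a decomposition $V_1\perp V_2$, of dimensions
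$\frac n2-2$ and $\frac n2+2$, and acts irreducibly on $V_i$ with order $2^{\dim(V_i)/2}+1$.
Then $M$ is reducible or preserves an extension field structure.
\item[(iii)] Let $(n,\epsilon,\varrho)$ be as in Table \ref{tab}, and suppose that $\varrho$ divides $|M|$. Then $M$ is reducible,
or preserves an extension field structure, or is almost simple with socle as in the table.
\end{itemize}
\end{proposition}

For (i) see \cite{At} or \cite[Tables 8.66 and 8.67]{Ho}. Item (ii) comes from \cite[Proposition 5.14]{BGK} (see also \cite[Section 6]{BH}).
Item (iii) is contained in \cite[Lemmas 2.9 and 2.10]{GM} and the tables attached to them.

\begin{table}[ht]
\begin{tabular}{ccc|l}
$n$ & $\epsilon$ & $\varrho$ & socle\\\hline
$10$ & $-$ & $11$ & $\Alt(12)$\\
$12$ & $-$ & $13$ & $\Alt(13)$, $\PSL_2(13)$, $\PSL_3(3)$\\
$14$ & $+$ & $13$ & $\Alt(16)$, $\PSL_2(13)$, $G_2(3)$\\
$18$ & $-$ & $19$ & $\Alt(20)$\\
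$20$ & $-$ & $41$ & none
\end{tabular}
\medskip
\caption{The almost simple groups of Proposition \ref{two}(iii).}\label{tab}
\end{table}

\section{Generators for even $n\geq 10$}\label{gen}

In this section and the next, $f$ is a fixed admissible polynomial of degree $n$ and sign $\epsilon$. Write
$$n=6j+6-2d,\quad\textrm{with } j\geq 1 \textrm{ and } d\in\{0,1,2\},$$
and set
$$k=2j+2,\qquad \varphi=t^2+t+1,\qquad F=\varphi^d f.$$
Then $F$ is self-reciprocal of degree $3k$. Since $f$ has no linear factors, $f(1)\neq 0$ and $F(-1)=f(-1)\neq0$.
If $d\leq 1$, then $f$ is coprime to $t^3-1$. Note that $j=1$ only for $n=10$, where $d=1$, and for $n=12$, where $d=0$.

Let $W=\F_q^k$. Given $A,B\in\Mat_k(q)$, with $B$ symmetric and invertible, we define on $\widetilde V=W\oplus W\oplus W$ the linear maps
$$\tilde x=\begin{pmatrix} -\I_k & -B^{-1}A & -B^{-1}A^\T\\ 0&\I_k&0\\ 0&0&\I_k\end{pmatrix},\qquad
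\tilde y=\begin{pmatrix} 0&0&\I_k\\ \I_k&0&0\\ 0&\I_k&0\end{pmatrix}$$
and the quadratic form
$$\widetilde Q(w_0,w_1,w_2)=\sum_{i=0}^2 w_i^\T Bw_i+w_0^\T Aw_1+w_1^\T Aw_2+w_2^\T Aw_0.$$
The polar form of $\widetilde Q$ has Gram matrix
$$J=\begin{pmatrix} 2B&A&A^\T\\ A^\T&2B&A\\ A&A^\T&2B\end{pmatrix},$$
and we call $\Rad=\ker J$ its radical. These objects are governed by the matrix polynomial
\begin{equation}\label{P}
P=P(t)=Bt^3+At^2+A^\T t+B.
\end{equation}

\begin{lemma}\label{model}
The following hold:
\begin{itemize}
\item[(i)] $\tilde x^2=\tilde y^3=\I_{3k}$, and both $\tilde x$ and $\tilde y$ preserve $\widetilde Q$;
\item[(ii)] $\chi_{\tilde x\tilde y}=\det(P)/\det(B)$;
\item[(iii)] $\tilde x$ is the identity on $\Rad$;
\item[(iv)] if $t$ acts as $\tilde y$, the $\F_q[t]$-module $\Rad$ is isomorphic to the kernel of $P$ on $\left(\F_q[t]/(t^3-1)\right)^k$.
\end{itemize}
\end{lemma}

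\begin{proof}
The claims in (i) about $\tilde y$ are clear. The map $\tilde x$ fixes $w_1,w_2$ and interchanges $w_0$ with
$w_0'=-w_0-B^{-1}(Aw_1+A^\T w_2)$. The terms of $\widetilde Q$ involving $w_0$ add up to $-w_0^\T Bw_0'$, which is symmetric in $w_0$ and $w_0'$.
This proves (i). Item (ii) holds because
$$\tilde x\tilde y=\begin{pmatrix} -B^{-1}A&-B^{-1}A^\T&-\I_k\\ \I_k&0&0\\0&\I_k&0\end{pmatrix}$$
is the block companion matrix of $B^{-1}P$. Item (iii) follows from
\begin{equation}\label{x-1}
w_0'-w_0=-B^{-1}(2Bw_0+Aw_1+A^\T w_2).
\end{equation}
For (iv), identify $(w_0,w_1,w_2)$ with $w_0+w_1t+w_2t^2$ modulo $t^3-1$. Then $\tilde y$ becomes multiplication by $t$, and $J$ becomes
multiplication by $2B+At^2+A^\T t\equiv P$.
\end{proof}

Our task is thus to find a matrix \eqref{P} whose determinant is a scalar multiple of $F$, and such that $\Rad$ accounts for the factor $\varphi^d$.
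We work in the principal ideal domain $\Lambda=\F_q[t,t^{-1}]$. For $\alpha\in\Lambda$ put
$$\bar\alpha(t)=\alpha(t^{-1})\equad \alpha^*=t^3\bar\alpha.$$
The \emph{degree} of a nonzero element of $\Lambda$ is the largest exponent of $t$ occurring in it. Define
$$\psi=\left\{\begin{array}{ll} t^2+1&\textrm{if } p=3\textrm{ and } d=0,\\ \varphi&\textrm{otherwise},\end{array}\right.
\qquad g=(1+t)\psi,\qquad \beta=g-t-t^2.$$
So $\beta=1+\lambda t+\lambda t^2+t^3$, with $\lambda=0$ in the first case and $\lambda=1$ in the second.
We have $g^*=g$, $\beta^*=\beta$, $\beta(-1)=0$ and $\psi(-1)\neq0$. We also normalize $F$, setting
$$G=(-t)^{-3j-3}F/F(-1).$$
Then $\bar G=G$, $G(-1)=1$ and $G$ has degree $3j+3$.

\begin{lemma}\label{norm}
There exists $r=r_0+r_1t+r_2t^2\in\F_q[t]$ such that $r\bar r\equiv G\pmod g$ in $\Lambda$ and, moreover,
\begin{itemize}
\item[(i)] $r=\psi/\psi(-1)$, if $\psi$ divides $F$;
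\item[(ii)] $r_0\neq r_2$, if $\psi$ does not divide $F$.
\end{itemize}
\end{lemma}

\begin{proof}
As $1+t$ and $\psi$ are coprime, the congruence holds whenever $r(-1)=1$ and $r\bar r\equiv G\pmod\psi$. This settles case (i).

In case (ii) we have $d=0$, so $\psi$ has distinct roots. The algebra $\Lambda/(\psi)$ is either $\F_{q^2}$ or $\F_q\times\F_q$,
and the latter occurs only for $q\geq 4$. The bar map induces its nontrivial automorphism over $\F_q$, so the image of $G$ lies in $\F_q^*$.
The equation $\xi\bar\xi=G$ has therefore $q+1$, respectively $q-1$, solutions in $\Lambda/(\psi)$: in any case, at least three.
At most two of them have the form $ct$ with $c\in\F_q$, since this requires $c^2=G$. Let $\xi$ be a solution not of this form, and let $r$ be
the polynomial of degree at most $2$ with $r\equiv\xi\pmod\psi$ and $r(-1)=1$.
From $r-r_2\psi\in(r_0-r_2)+\F_q t$ we get $r_0\neq r_2$.
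\end{proof}

Fix such an $r$, and set
$$s=r-r_0t^{-1}g,\qquad h=\frac{t^3(s\bar s-G)}{g},\qquad R=\begin{pmatrix} h&s\\ s^*&g\end{pmatrix}.$$
Since $\bar g=t^{-3}g$, we have $s\bar s\equiv r\bar r\equiv G\pmod g$. So $h\in\Lambda$, $h^*=h$ and
\begin{equation}\label{detR}
\det(R)=hg-ss^*=-t^3G.
\end{equation}
The exponents of $t$ in $s$ lie between $-1$ and $2$. Hence $s\bar s$ has degree at most $3$, and $h$ has degree $3j+3$.

Next we enlarge $R$ to a cubic matrix polynomial. Put $\gamma=t^{-1}\beta$, so that $\bar\gamma=t^{-2}\beta$, and $\rho=\gamma\bar\gamma=t^{-3}\beta^2$. The elements
$$\rho^i\beta,\quad \rho^i(t+t^2)\quad (0\leq i\leq j)\equad \rho^{i-1}\beta(t+t^{-1})\quad (1\leq i\leq j)$$
are fixed by $*$, have leading coefficient $1$, and have degrees $3i+3$, $3i+2$ and $3i+1$ respectively.
Thus each degree from $2$ to $3j+3$ occurs exactly once. A nonzero element fixed by $*$ has degree at least $2$.
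So, cancelling leading terms one after the other, we find $a_i,b_i,c_i\in\F_q$, with $b_j\neq0$, such that
\begin{equation}\label{h}
h=\sum_{i=0}^j\rho^i\left(b_i\beta+a_i(t+t^2)\right)+\sum_{i=1}^j c_i\,\rho^{i-1}\beta(t+t^{-1}).
\end{equation}

Denote the canonical basis of $W$ by $u_1,\ldots,u_j,v_0,\ldots,v_j,v_\infty$, and use it to index rows and columns.
We define $P$ by
\begin{equation}\label{entries}
\begin{array}{lll}
P(u_i,v_{i-1})=-\beta,\quad P(u_i,v_i)=t, & P(v_{i-1},v_i)=c_it^2 & (1\leq i\leq j),\\[2pt]
P(v_i,v_i)=b_i\beta+a_i(t+t^2) & & (0\leq i\leq j),\\[2pt]
P(v_0,v_\infty)=(r_1-r_0)t+r_2t^2, & P(v_1,v_\infty)=-r_0t, & P(v_\infty,v_\infty)=g,
\end{array}
\end{equation}
together with the rule $P(w',w)=P(w,w')^*$ for basis vectors $w,w'$. All remaining entries are $0$.
Every entry is a linear combination of $\beta$, $t^2$ and $t$, and $*$ fixes $\beta$ and interchanges $t$ with $t^2$. Hence
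$$P=\beta B+t^2C+tC^\T$$
for unique $B,C\in\Mat_k(q)$, with $B$ symmetric. So $P$ has the form \eqref{P}, with $A=\lambda B+C$.

\begin{lemma}\label{det}
The matrix $P$ defined by \eqref{entries} has the following properties:
\begin{itemize}
\item[(i)] $\det(P)=F/f(-1)$; in particular, $\det(B)=f(-1)^{-1}$, and $A-A^\T=P(-1)$ is invertible;
\item[(ii)] the kernel of $P$ on $\left(\F_q[t]/(t^3-1)\right)^k$ is isomorphic to $\left(\F_q[t]/(\varphi)\right)^d$;
\item[(iii)] if $d\leq1$ and $\psi$ divides $F$, the kernel of $P$ on $\left(\F_q[t]/(\psi)\right)^k$ is generated by $r_0u_1+tv_\infty$ as an $\F_q[t]$-module.
\end{itemize}
\end{lemma}

\begin{proof}
Let $v=\sum_{i=0}^j\gamma^iv_i\in\Lambda^k$. Then $u_i^\T Pv=-\beta\gamma^{i-1}+t\gamma^i=0$ for all $i$.
From $\gamma t^2+\bar\gamma t=\beta(t+t^{-1})$ and \eqref{h} we obtain $\bar v^\T Pv=h$. Also, as $t^{-1}\beta=t^{-1}g-1-t$,
\begin{equation}\label{s}
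\bar v^\T Pv_\infty=(r_1-r_0)t+r_2t^2-r_0t^{-1}\beta=s.
\end{equation}
The matrix $T$ with columns $u_1,\ldots,u_j,v_1,\ldots,v_j,v,v_\infty$ has determinant $\pm1$, and these computations give
$$\bar T^\T PT=\begin{pmatrix} 0&N&0\\ N'&\ast&\ast\\ 0&\ast&R\end{pmatrix}.$$
Here $N$ and $N'$ are triangular of size $j$, with all diagonal entries equal to $t$ and to $t^2$ respectively.
By \eqref{detR},
$$\det(P)=(-1)^jt^{3j}\det(R)=(-t)^{3j+3}G=F/f(-1).$$
Since $B=P(0)$ and $F(0)=1$, this proves (i).
Moreover, $N$ and $N'$ are invertible over $\Lambda$, so $P$ is equivalent over $\Lambda$ to $\diag(\I_{2j},R)$.

Suppose that $\psi$ divides $F$, as is the case when $d\geq 1$. Then $\psi$ divides $s$, $s^*$ and $g$, and \eqref{detR} yields
$(1+t)h\equiv-t^3G/\psi\pmod\psi$. If $d=2$, it follows that $\psi$ divides $h$.
If $d\leq 1$, then $F/\psi$ is coprime to $\psi$ because $f$ is admissible, and so $h$ is coprime to $\psi$.

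(ii) Let $\delta_1\mid\delta_2$ be the invariant factors of $R$. Up to units, $\delta_1$ is the greatest common divisor of the entries of $R$, and $\delta_1\delta_2=F$.
The kernel in question is isomorphic to $\Lambda/(\delta_1,t^3-1)\oplus\Lambda/(\delta_2,t^3-1)$.
If $d=0$, both summands vanish. If $d=1$, then $\delta_1$ is coprime to $\varphi$ and $f$ is coprime to $t^3-1$, so the summands are $0$ and $\Lambda/(\varphi)$.
If $d=2$, then $\delta_i=\varphi\delta_i'$ with $\delta_1'\delta_2'=f$. As $f(1)\neq0$, both summands are $\Lambda/(\varphi)$.

(iii) Modulo $\psi$ we have $R\equiv\diag(h,0)$ with $h$ invertible, so the kernel has dimension $2$ over $\F_q$.
By \eqref{entries} and \eqref{s}, $P(r_0u_1+tv_\infty)=t(sv_0+gv_\infty)\equiv0\pmod\psi$.
The submodule generated by $r_0u_1+tv_\infty$ also has dimension $2$, so it is the whole kernel.
\end{proof}

For example, let $q=2$ and $f=(t^4+t^3+t^2+t+1)(t^6+t^3+1)$. Then $r=\varphi$, $a_0=a_1=b_1=1$, $b_0=c_1=0$, and
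$$P=\begin{pmatrix} 0&(1+t)^3&t&0\\ (1+t)^3&t+t^2&0&t^2\\ t^2&0&1+t^3&t\\ 0&t&t^2&1+t^3\end{pmatrix}$$
has determinant $t^{12}+t^{10}+t^8+t^7+t^6+t^5+t^4+t^2+1=\varphi f$.

From now on, $A$ and $B$ are the matrices given by \eqref{entries}. We let $x$ and $y$ be the maps induced by $\tilde x$ and $\tilde y$ on
$V=\widetilde V/\Rad$, and we set
$$z=xy\equad H=\langle x,y\rangle.$$
If $(w,0,0)\in\Rad$, then $Aw=A^\T w=0$, whence $w=0$ by Lemma \ref{det}(i). So we may identify $w\in W$ with the image of $(w,0,0)$ in $V$.
Then $V=W+yW+y^2W$ and, for all $w\in W$,
\begin{equation}\label{XY}
(x-1)yw=-B^{-1}Aw,\qquad (x-1)y^2w=-B^{-1}A^\T w.
\end{equation}
Clearly $(x-1)V\leq W$. Since $A-A^\T$ is invertible, \eqref{XY} shows that $(x-1)V=W$.

\begin{proposition}\label{form}
The form $\widetilde Q$ induces on $V$ a nondegenerate quadratic form $Q$ of dimension $n$ and sign $\epsilon$.
The isometries $x,y$ have orders $2,3$, and $\chi_z=f$. If $q$ is even, then $H\leq\Omega_n^\epsilon(q)$.
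If $q$ is odd, then $y\in\Omega_n^\epsilon(q)$, while $x$ has determinant $1$ and spinor norm $f(-1)(\F_q^*)^2$.
\end{proposition}

\begin{proof}
By Lemmas \ref{model} and \ref{det}, $\chi_{\tilde x\tilde y}=\varphi^df$, and $\tilde x\tilde y$ acts on $\Rad$ as $\tilde y$ does, with characteristic polynomial $\varphi^d$.
Hence $\dim(V)=n$ and $\chi_z=f$. As $z$ has $n$ distinct eigenvalues, neither $x$ nor $y$ is the identity.

The form $\widetilde Q$ vanishes on $\Rad$. This is clear for $q$ odd. For $q$ even, $\widetilde Q$ is additive on $\Rad$, and $v+\tilde yv+\tilde y^2v=0$
for all $v\in\Rad$, whence $3\widetilde Q(v)=0$. So $Q$ is well defined and nondegenerate, and its sign is $\epsilon$ by Lemma \ref{sign}.

Having odd order, $y$ lies in $\Omega_n^\epsilon(q)$. For $q$ even the same is true of the semisimple element $z$, so $H\leq\Omega_n^\epsilon(q)$.
Let $q$ be odd. Then $W$ is nondegenerate, as $Q(w)=w^\T Bw$ for $w\in W$, and $x$ acts as $-1$ on $W=(x-1)V$ and as $1$ on its orthogonal complement.
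So $x$ is the product of the $k$ reflections associated with an orthogonal basis of $W$.
Its determinant is $1$, since $k$ is even, and its spinor norm is the class of $\det(B)=f(-1)^{-1}$.
\end{proof}

\section{The irreducibility of $H$}\label{irr}

Let $E$ be the centralizer of $H$ in $\End(V)$. By Lemma \ref{sign}, every $H$-invariant subspace is nondegenerate, so $V$ is a completely reducible $H$-module.
Hence, to prove that $H$ is absolutely irreducible, it is enough to show that $E=\F_q$.

Since $\chi_z$ is squarefree, $E$ is contained in $\F_q[z]$. This algebra is a product of fields, and its idempotents are orthogonal projections, again by Lemma \ref{sign}.
As $H$ consists of isometries, $E$ is closed under the adjoint map $\eta\mapsto\eta^\sigma$ of the polar form.
It preserves $W=(x-1)V$, and acts faithfully on it because $V=W+yW+y^2W$.

For $w,w'\in W$, write $B(w,w')=w^\T Bw'$ and $C(w,w')=w^\T Cw'$. In this section, \emph{orthogonality in $W$ always refers to $B$}. Set
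$$X=B^{-1}C\equad Y=B^{-1}C^\T.$$
Then $B(Xw,w')=B(w,Yw')$, and $X-Y=B^{-1}(A-A^\T)$ is invertible. By \eqref{XY}, the action of $E$ on $W$ commutes with $X$ and $Y$.
By \eqref{x-1}, $(w,v)=-B(w,(x-1)v)$ for all $w\in W$ and $v\in V$. It follows that
\begin{equation}\label{adj}
B(\eta w,w')=B(w,\eta^\sigma w')\equad C(\eta w,w')=C(w,\eta^\sigma w')
\end{equation}
for all $\eta\in E$ and $w,w'\in W$; the second identity comes from the first and $C(w,w')=B(w,Xw')$.
From \eqref{entries} we read off
$$Bu_i=-v_{i-1},\qquad Cu_i=v_i,\qquad C^\T u_i=0\qquad (1\leq i\leq j),$$
$$Bv_j=b_jv_j,\qquad Bv_\infty=v_\infty,\qquad Cv_\infty=r_2v_0+v_\infty.$$
In particular,
\begin{equation}\label{chain}
Xu_i=-u_{i+1}\quad (1\leq i<j)\equad Xu_j=b_j^{-1}v_j.
\end{equation}
Put $U=\langle u_1,\ldots,u_j\rangle$.

\begin{lemma}\label{U}
If $U$ is $E$-invariant, then $E=\F_q$.
\end{lemma}

\begin{proof}
By \eqref{chain}, $\langle u_1\rangle$ is the set of all $w\in U$ such that $X^iw\in U$ for $1\leq i\leq j-1$. So it is $E$-invariant, and it suffices to prove
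that any $\eta\in E$ with $\eta u_1=0$ is zero.
Some positive power $\iota$ of $\eta$ is idempotent, and $\iota=0$ only if $\eta=0$. Since $\iota^\sigma=\iota$, the space $W$ is the orthogonal sum of
$W'=\iota W$ and $W''=W\cap\ker\iota$, both invariant under $X$ and $Y$.
By \eqref{chain}, $W''$ contains $U$ and $v_j$. Hence
$$W'\leq\langle u_1,\ldots,u_j,v_j\rangle^\perp=U\oplus\langle v_\infty\rangle\equad W'\cap U=\{0\},$$
so $\dim(W')\leq1$. Suppose that $W'=\langle w\rangle$ with $w\neq 0$. Then $B(w,w)\neq0$, and $w$ is an eigenvector of both $X$ and $Y$.
As $B(Xw,w)=B(w,Yw)$, the two eigenvalues coincide, which is impossible because $X-Y$ is invertible. Thus $\iota W=\{0\}$, whence $\iota=0$.
\end{proof}

The subspace $K=\ker Y$ is $E$-invariant and contains $U$. So Lemma \ref{U} applies when $K=U$. We now describe the other possibility.

\begin{lemma}\label{K}
Suppose $K\neq U$. Then $K=U\oplus\langle v_0-r_2v_\infty\rangle$, the map $X$ induces an isomorphism of $E$-modules $K\to K^\perp$, and
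$K\cap K^\perp=\langle u_2,\ldots,u_j\rangle$.
\end{lemma}

\begin{proof}
Let $w\in K$, so that $w^\T C=0$. From $w^\T Cu_i=0$, the coordinates of $w$ at $v_1,\ldots,v_j$ vanish. From $w^\T Cv_\infty=0$ we then get
$w\in U\oplus\langle v_0-r_2v_\infty\rangle$. This gives the first claim, and $\dim(K)=\dim(K^\perp)=j+1$.
On $K$ the map $X$ agrees with $X-Y$, so it is injective there. Its image lies in $K^\perp$, because $B(Xw,w')=B(w,Yw')$. This gives the second claim.
The last one holds because $B$ vanishes on $U\times U$, while $B(u_i,v_0-r_2v_\infty)$ equals $-1$ for $i=1$ and $0$ for $i>1$.
\end{proof}

\begin{proposition}\label{absirr}
The group $H$ is absolutely irreducible.
\end{proposition}

\begin{proof}
We must show that $E=\F_q$, and we may assume that $K$ is as in Lemma \ref{K}.

\noindent\textbf{Case $n\geq14$.} Here $j\geq2$. The subspace $K\cap K^\perp=\langle u_2,\ldots,u_j\rangle$ is $E$-invariant. So is its preimage in $K$ under $X$,
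which is $\langle u_1,\ldots,u_{j-1}\rangle$ by \eqref{chain}. The sum of these two subspaces is $U$, and Lemma \ref{U} applies.

\noindent\textbf{Case $n\in\{10,12\}$.} Here $j=1$ and $d\leq 1$. We have $W=K\perp K^\perp$, where
$$K=\langle u_1,\,v_0-r_2v_\infty\rangle\equad K^\perp=\langle v_1,\,v_\infty-r_2u_1\rangle.$$
These two $E$-modules are isomorphic, so both are faithful. Suppose that $E$ contains a nonscalar element $\eta$. Then $\eta$ is nonscalar on $K$ and on $K^\perp$.

Define $S\in\End(K)$ by $B(w,Sw')=B(Xw,Xw')$ for all $w,w'\in K$. The map $S$ is self-adjoint with respect to $B$, and it commutes with $E$ by \eqref{adj}.
It is not scalar, because $B(u_1,u_1)=0$ whereas $B(Xu_1,Xu_1)=b_1^{-1}$. Since $\dim(K)=2$, the restriction of $\eta$ to $K$ is a polynomial in $S$.
Hence it is self-adjoint, and $\eta^\sigma=\eta$.

Now $K^\perp$ has a basis of the form $w,\eta w$, and $C(\eta w,w)=C(w,\eta w)$ by \eqref{adj}. So $C$ is symmetric on $K^\perp$.
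On the other hand, \eqref{entries} gives
$$C(v_1,\,v_\infty-r_2u_1)=-r_2\equad C(v_\infty-r_2u_1,\,v_1)=-r_0.$$
Thus $r_0=r_2$. By the choice of $r$ in Lemma \ref{norm}, $\psi$ divides $F$ and $r_0\neq0$.

Let $E$ act coefficientwise on $\left(\F_q[t]/(\psi)\right)^k=W\oplus tW$. It commutes with $B^{-1}P$, so it preserves the kernel of $P$.
Hence it preserves the subspace of $W$ spanned by all $w,w'$ such that $w+tw'$ belongs to this kernel.
By Lemma \ref{det}(iii), that subspace is $\langle u_1,v_\infty\rangle$. Therefore $U=\langle u_1,v_\infty\rangle\cap K$ is $E$-invariant,
and Lemma \ref{U} contradicts the existence of $\eta$.
\end{proof}

\section{The case $(n,q,\epsilon)\notin\Ex$}\label{generic}

Fix an even $n\geq10$, a prime power $q$ and a sign $\epsilon$. Let $\Ex$ be the set of the eight triples $(n,2,\epsilon)$ with
$$(n,\epsilon)\in\{(10,\pm),\ (12,\pm),\ (14,+),\ (16,+),\ (18,-),\ (20,-)\}.$$
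We first choose $f$, for all triples, including those in $\Ex$. Define an even integer $e>\frac n2$ as follows:
\begin{itemize}
\item $e=n$, if $\epsilon=-$;
\item $e=n-2$, if $\epsilon=+$ and $q\geq3$;
\item $e=n-4$, if $\epsilon=+$, $q=2$ and $n\notin\{14,16,22,24\}$;
\item $e=12,\,10,\,16,\,16$, if $\epsilon=+$, $q=2$ and $n=14,\,16,\,22,\,24$ respectively.
\end{itemize}
Note that $e\geq8$, unless $(n,q,\epsilon)=(10,2,+)$.

For $m\geq1$, let $\zeta_m\in\F_{q^{2m}}$ have order $q^m+1$. It has degree $2m$ over $\F_q$.
Take $\xi\in\{\zeta_{e/2},\zeta_{e/2}^2\}$. The order of $\xi$ is divisible by $\Phi_e^*(q)$, which is an odd divisor of $q^{e/2}+1$.
Moreover, $\xi$ has degree $e$: for $q$ even its order is $q^{e/2}+1$, and for $q$ odd we have $\Phi_e^*(q)>1$. Set
\begin{equation}\label{f}
f=\left\{\begin{array}{ll}\mu_\xi&\textrm{if }\epsilon=-,\\ \mu_{\zeta_{(n-e)/2}}\cdot\mu_\xi&\textrm{if }\epsilon=+.\end{array}\right.
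\end{equation}
The factor $t^2+t+1$ occurs only when $q=2$ and $n-e=2$, in which case $n=14\equiv2\pmod6$.
So $f$ is admissible, of degree $n$ and sign $\epsilon$. From now on, $x$, $y$, $z$ and $H$ are those attached to this $f$ in Section \ref{gen}.
The order of $z$ is divisible by $\Phi_e^*(q)$.

\begin{lemma}\label{C3}
Assume $e\geq8$. Then $H$ preserves no extension field structure.
\end{lemma}

\begin{proof}
Suppose that $H$ normalizes a field $L$ with $\F_q\subsetneq L\subseteq\End(V)$. Conjugation maps $H$ into the cyclic group $\mathrm{Gal}(L/\F_q)$.
The images of $x$ and $y$ commute, so the image of $H$ is generated by that of $z$, and $z^6$ centralizes $L$.

By Lemma \ref{zsig}, the order of $\xi$ is divisible by a prime $\varrho>e$ modulo which $q$ has order $e$. The same is then true of $\xi^6$, whence
$\F_q[\xi^6]=\F_q[\xi]$. Thus $z^6$ is irreducible on $V'=\ker\mu_\xi(z)$, and on this subspace $z$ is a polynomial in $z^6$.
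Since $e>\frac n2$, the subspace $V'$ is the only irreducible $\langle z^6\rangle$-submodule of dimension $e$.
So $L$ preserves $V'$ and commutes with $z$ on it. Being a field, $L$ acts faithfully on $V'$. Hence $z$ centralizes $L$, and so does $H$.
This contradicts Proposition \ref{absirr}.
\end{proof}

\begin{lemma}\label{C5}
Assume $e\geq8$. Then $H$ normalizes no conjugate of $\GL_n(p^b)$, for $b$ a proper divisor of $a$.
\end{lemma}

\begin{proof}
By Lemma \ref{zsig} there is a prime $\varrho$ modulo which $p$ has order $ae$. It divides $\Phi_e^*(q)$, hence $|H|$.
The normalizer of $\GL_n(p^b)$ in $\GL_n(q)$ is $\F_q^*\,\GL_n(p^b)$. Its order is not divisible by $\varrho$, since $a<ae$ and $bn\leq\frac{an}{2}<ae$.
\end{proof}

\begin{proposition}\label{big}
If $(n,q,\epsilon)\notin\Ex$, then $H$ contains $\Omega_n^\epsilon(q)$.
\end{proposition}

\begin{proof}
We have $e\geq8$ and, if $q=2$, either $e\in\{14,16\}$ or $e\geq22$. So $\Phi_e^*(q)>2e+1$ by Lemma~\ref{zsig}.
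By Proposition \ref{absirr} we may apply Theorem \ref{GM}, and its cases (ii) and (iii) are excluded by Lemmas \ref{C3} and \ref{C5}.
The groups $\SL(V)$, $\SU(V)$ and $\Sp(V)$ contain transvections. The group $H$ does not, since it lies in $\SO_n^\epsilon(q)$ for $q$ odd and in $\Omega_n^\epsilon(q)$ for $q$ even.
Thus $H$ contains $\Omega(V,Q')$ for some nondegenerate quadratic form $Q'$.
The only quadratic forms preserved by the absolutely irreducible group $\Omega(V,Q')$ are the scalar multiples of $Q'$.
So $Q$ is one of them, and $\Omega(V,Q')=\Omega(V,Q)$.
\end{proof}

\section{The case $(n,q,\epsilon)\in\Ex$}\label{small}

We keep the polynomial \eqref{f} and the corresponding generators. Since $q=2$, the element $\xi$ has order $2^{e/2}+1$, and $H\leq\Omega_n^\epsilon(2)$.

\begin{proposition}\label{little}
If $(n,2,\epsilon)\in\Ex$, then $H=\Omega_n^\epsilon(2)$.
\end{proposition}

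\begin{proof}
Suppose that $H$ lies in a maximal subgroup $M$ of $\Omega_n^\epsilon(2)$. By Proposition \ref{absirr}, $M$ is irreducible.
So $(n,\epsilon)\neq(10,+)$, by Proposition \ref{two}(i). Hence $e\geq8$, and $M$ preserves no extension field structure by Lemma \ref{C3}.

\noindent\textbf{Case $(n,\epsilon)=(12,+),\,(16,+)$.} Here $e=\frac n2+2$, and $z$ is an element of the kind described in Proposition \ref{two}(ii), a contradiction.

\noindent\textbf{Case $(n,\epsilon)=(10,-),\,(12,-),\,(14,+),\,(18,-),\,(20,-)$.} The order of $z$ is, respectively,
$$3\cdot11,\qquad 5\cdot13,\qquad 3\cdot5\cdot13,\qquad 27\cdot19,\qquad 25\cdot41.$$
By Proposition \ref{two}(iii), $M$ is almost simple with socle as in Table \ref{tab}. In particular, $n\neq 20$.
The automorphism groups of $\PSL_2(13)$, $\PSL_3(3)$ and $G_2(3)$ have order coprime to $5$, so they cannot contain $z$.
Finally, a permutation of order $33$, $65$, $195$ or $513$ moves at least $14$, $18$, $21$ or $46$ points, respectively.
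This excludes the socles $\Alt(12)$, $\Alt(13)$, $\Alt(16)$ and $\Alt(20)$.
\end{proof}

\section{Conclusions}

It remains to collect the results of the previous sections.

\begin{proof}[Proof of Theorem \ref{pres}]
Combine Propositions \ref{form} and \ref{absirr}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $f$ as in \eqref{f}. For either choice of $\xi$, Propositions \ref{big} and \ref{little} give $H\geq\Omega_n^\epsilon(q)$.
If $q$ is even, equality holds by Proposition \ref{form}.
If $q$ is odd, Lemma \ref{square} shows that $\mu_\xi(-1)$ is a nonsquare for $\xi=\zeta_{e/2}$ and a square for $\xi=\zeta_{e/2}^2$.
So $f(-1)$ is a square for exactly one of the two choices. By Proposition \ref{form}, this choice gives $H=\Omega_n^\epsilon(q)$, and the other gives $H=\SO_n^\epsilon(q)$.
Finally, $\POm_n^\epsilon(q)$ is a noncyclic quotient of $\Omega_n^\epsilon(q)$, so the images of the two generators still have orders $2$ and $3$.
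\end{proof}

\begin{proof}[Proof of Corollary \ref{list}]
We go through the classification of the finite simple groups.
The statement is proved in \cite{Mi} for the alternating groups and in \cite{Wo} for the sporadic groups.
For the exceptional groups of Lie type, see \cite{LM} and the references there.
For the linear, unitary and symplectic groups, see \cite{SL,Unit,Sp} and the summary in \cite[Section 1]{PT}, recalling that
$\PSL_2(9)\cong\Alt(6)$, $\PSL_4(2)\cong\Alt(8)$ and $\PSU_4(2^2)\cong\PSp_4(3)$.
We are left with the orthogonal groups of dimension $n\geq7$, where $q$ is odd if $n$ is odd.
These are treated in \cite{Pe7} for $n=7$, in \cite{PT8,Vs} for $n=8$, in \cite{PT} for odd $n\geq9$, and in Theorem \ref{main} for even $n\geq10$.
\end{proof}

\end{document}
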